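# One-sided conjugacy and Cuntz–Krieger algebras without the diagonal

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brix and Carlsen proved that a one-sided shift of finite type $X_A$ is determined up to conjugacy by the Cuntz–Krieger algebra $\mathcal O_A$, its diagonal $\mathcal D_A$, and a completely positive map $\tau_A$. For irreducible non-permutation matrices we determine exactly when the diagonal can be omitted: this happens if and only if a computable quotient $M_A$ of $A$ is a $\{0,1\}$-matrix. The condition holds for almost all $\{0,1\}$-matrices. We obtain it from a complete classification of the pairs $(\mathcal O_A,\tau_A)$ by $M_A$ and one $KK$-class. For arbitrary matrices, we replace preservation of the diagonal by a weaker condition on finitely many projections.

## 1. Introduction

A *matrix* $A$ or $B$ is a finite square matrix of non-negative integers with no zero row or column. Let $E$ be the graph of $A$, with $A(v,w)$ edges $e$ having origin $o(e)=v$ and terminus $t(e)=w$. Let $X_A$ be its one-sided edge shift. The algebra $\mathcal O_A$ is the universal C\*-algebra generated by orthogonal projections $p_v$ and partial isometries $s_e$ with
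$$s_e^*s_e=p_{t(e)},\qquad p_v=\sum_{o(e)=v}s_es_e^* .$$
It has a diagonal $\mathcal D_A\cong C(X_A)$ and a gauge action $\gamma^A$. Put
$$s_A=\sum_e s_e,\qquad \tau_A(y)=s_Ays_A^* .$$
For a $\{0,1\}$-matrix, $s_A$ is the sum of the usual Cuntz–Krieger generators, so $\tau_A$ is the map of [BC1]. A **$\tau$-isomorphism** is a \*-isomorphism $\Psi:\mathcal O_A\to\mathcal O_B$ with $\Psi\tau_A=\tau_B\Psi$.

### Previous results

Brix and Carlsen [BC1] proved that $X_A$ and $X_B$ are conjugate if and only if there is a $\tau$-isomorphism with $\Psi(\mathcal D_A)=\mathcal D_B$. They treated general shift spaces in [BC2], again with diagonal-preserving isomorphisms. Matsumoto [M1] gave a characterization by gauge actions with potentials.

Armstrong, Brix, Carlsen and Eilers [ABCE] extended these characterizations of conjugacy to local homeomorphisms. They also showed that preservation of the diagonal need not be assumed if the whole family of weighted gauge actions is intertwined. That family is indexed by functions on the shift space, and for irreducible non-permutation $A$ its common fixed-point algebra is $\mathcal D_A$ [M2, Proposition 2.4].

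Thus the diagonal is encoded in the data in all these results. To my knowledge, what the pair $(\mathcal O_A,\tau_A)$ alone remembers has not been determined.

### New results

Consider a partition of the vertices into classes, called *colours*. It is **equitable** if the number $M(c,d)$ of edges from the colour $c$ to a vertex $w$ of colour $d$ does not depend on $w\in d$. We call $M$ the *quotient matrix*. A *colour path* is a sequence $c_0\cdots c_k$ with all $M(c_{i-1},c_i)>0$.

An equitable partition is **mixing** if there is $m\ge1$ such that, for every colour path $c_0\cdots c_m$, some vertex of $c_0$ is joined to every vertex of $c_m$ by a path with this sequence of colours. There is a coarsest mixing equitable partition, and it is computable (Section 3). We call it the **canonical partition** and denote its quotient matrix by $M_A$.

**Theorem A.** *Let $A$ be irreducible and not a permutation matrix. The following are equivalent.*

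* *(a) $M_A$ is a $\{0,1\}$-matrix.*
* *(b) For every matrix $B$, every $\tau$-isomorphism $\mathcal O_A\to\mathcal O_B$ maps $\mathcal D_A$ onto $\mathcal D_B$.*
* *(c) For every matrix $B$, there is a $\tau$-isomorphism $\mathcal O_A\to\mathcal O_B$ if and only if $X_A$ and $X_B$ are conjugate.*

*If these hold, every $\tau$-isomorphism from $\mathcal O_A$ is gauge-equivariant and is given on $\mathcal D_A$ by $f\mapsto f\circ h^{-1}$ for a conjugacy $h$. If they fail, $\mathcal O_A$ is $\tau$-isomorphic to $\mathcal O_B$ for infinitely many $\{0,1\}$-matrices $B$ with pairwise non-conjugate shifts.*

*The proportion of $n\times n$ $\{0,1\}$-matrices that are irreducible, are not permutations, and satisfy (a) tends to $1$ as $n\to\infty$.*

For example, the golden mean shift satisfies (a). The full $n$-shift, $n\geq2$, has $M_A=(n)$ and does not.

Given an equitable partition with quotient $M$, put
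$$p_c=\sum_{v\in c}p_v,\qquad T_{cd}=M(c,d)^{-1/2}\,p_cs_Ap_d\quad\text{when }M(c,d)>0 .$$
Let $\mathcal T_M$ be the universal C\*-algebra generated by projections $q_c$ with sum $1$ and partial isometries $u_{cd}$, for $M(c,d)>0$, such that
$$u_{cd}^*u_{cd}=q_d,\qquad \sum_d u_{cd}u_{cd}^*\le q_c ,$$
with equality imposed when row $c$ of $M$ has entries in $\{0,1\}$. Then $q_c\mapsto p_c$, $u_{cd}\mapsto T_{cd}$ defines a unital embedding $\iota_A:\mathcal T_M\to\mathcal O_A$ (Section 2).

**Theorem B.** *Let $A$ and $B$ be irreducible non-permutation matrices, with their canonical partitions. There is a $\tau$-isomorphism $\mathcal O_A\to\mathcal O_B$ if and only if the colours can be matched so that $M_A=M_B$ and there is an invertible $\xi\in KK(\mathcal O_A,\mathcal O_B)$ with $\xi\circ[\iota_A]=[\iota_B]$. In particular:*

1. *If $\det(I-A)\ne0$, the condition on $\xi$ can be replaced by the existence of an isomorphism $K_0(\mathcal O_A)\to K_0(\mathcal O_B)$ sending $[p_c]$ to $[p_c]$ for every colour $c$.*
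2. *If $A$ and $B$ are primitive and all their column sums equal $n\ge 2$, then $\mathcal O_A$ and $\mathcal O_B$ are $\tau$-isomorphic if and only if they are isomorphic.*

Let $\mathcal F_{A,k}=\operatorname{span}\{s_\mu s_\nu^*:|\mu|=|\nu|=k\}$. The last theorem needs no irreducibility.

**Theorem C.** *For arbitrary matrices $A$ and $B$, the shifts $X_A$ and $X_B$ are conjugate if and only if there is a $\tau$-isomorphism $\Psi$ such that $\Psi$ maps the vertex projections into $\bigcup_k\mathcal F_{B,k}$ and $\Psi^{-1}$ maps the vertex projections into $\bigcup_k\mathcal F_{A,k}$.*

Every diagonal-preserving isomorphism has this property, since a projection in the diagonal is a finite sum of projections $s_\mu s_\mu^*$. Example 8.1 shows that the condition cannot be imposed on $\Psi$ alone, and cannot be replaced by gauge-equivariance. A contrast of this kind between algebraic and C\*-algebraic isomorphisms was found for two-sided conjugacy by Bilich and Dor-On [BD].

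## 2. Preliminaries

Let $N_A=\operatorname{span}\{p_v\}$. We regard its elements as functions on the vertices, written as row vectors. Put $L_A(y)=s_A^*ys_A$. Then $L_A(f)=fA$ for $f\in N_A$. In particular $s_A^*s_A$ is invertible. Partitions correspond to unital \*-subalgebras of $N_A$, and equitable partitions correspond to the $L_A$-invariant ones.

We use the following known results.

**(F1)** The algebra $\mathcal O_A$ is simple exactly when $A$ is irreducible and not a permutation matrix. It is then a Kirchberg algebra satisfying the UCT. Its groups $K_0$ and $K_1$ are the cokernel and kernel of $1-L_A$ on integer-valued functions. See [R] for graph algebras and [RS] for the UCT.

**(F2)** (Kirchberg, Phillips; see [G, Theorems B and C].) Two unital embeddings of a separable nuclear C\*-algebra into a unital Kirchberg algebra with the same $KK$-class are approximately unitarily equivalent. An invertible $KK$-class between unital Kirchberg algebras that preserves $[1]$ is induced by an isomorphism.

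**(F3)** [MT, Section 3.1] The algebra $\mathcal T_M$ is a relative graph algebra, hence a graph algebra. So it is nuclear, satisfies the UCT, has free $K_1$, and has $K_0$ generated by the $[q_c]$. A gauge-equivariant homomorphism on $\mathcal T_M$ is injective if it is non-zero on each $q_c$, and on $q_c-\sum_du_{cd}u_{cd}^*$ for each $c$ at which equality is not imposed.

**(F4)** (Williams; see [LM, Section 13.8].) Merging vertices with equal columns, and adding their rows, preserves the one-sided conjugacy class. Repeating this as long as possible gives the *total amalgamation*. Up to reordering vertices, it is a complete conjugacy invariant.

We check that $\iota_A$ is an embedding. Equitability gives $T_{cd}^*T_{cd}=p_d$, and the $T_{cd}$ have orthogonal ranges. If $M(c,d)=1$, then $T_{cd}T_{cd}^*$ is the sum of $s_es_e^*$ over all edges from $c$ to $d$. So $\iota_A$ exists. If $M(c,d)\ge2$, take distinct edges $e,e'$ from $c$ to one vertex of $d$. Then $s_e-s_{e'}$ is a non-zero element of $p_c\mathcal O_A$ annihilated by every $T_{cd'}^*$. Hence (F3) applies. Note that
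$$s_A=\iota_A\Big(\sum M(c,d)^{1/2}u_{cd}\Big).\tag{1}$$

For $k\ge1$, the higher block graph $E^{[k]}$ has the paths of length $k$ as vertices and those of length $k+1$ as edges. It has no parallel edges and its shift is conjugate to $X_A$. The standard isomorphism
$$C^*(E^{[k]})\to\mathcal O_A,\qquad p_\mu\mapsto s_\mu s_\mu^*,\quad s_{e\mu}\mapsto s_es_\mu s_\mu^*\tag{2}$$
preserves the diagonal and the sum of the edge generators. Hence the theorem of [BC1] applies to all our matrices. In particular, a conjugacy yields a diagonal-preserving $\tau$-isomorphism.

**Lemma 2.1.** *If $\Psi:\mathcal O_A\to\mathcal O_B$ is a $\tau$-isomorphism, then $\Psi(s_A)=s_Bz$ for a central unitary $z$. In particular $\Psi L_A=L_B\Psi$.*

*Proof.* Write $r=\Psi(s_A)$ and $s=s_B$. Then $ryr^*=sys^*$ for all $y$. Since $rr^*=ss^*$, the projection $Q=s(s^*s)^{-1}s^*$ satisfies $Qr=r$. So $r=sz$ with $z=(s^*s)^{-1}s^*r$. Cancelling $s$ gives $zyz^*=y$ for all $y$. Thus $zz^*=1$. Also $z$ is left invertible, because $r$ is. So $z$ is a central unitary. ∎

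In the simple case $z$ is a scalar. After composing with a gauge automorphism we may then assume $\Psi(s_A)=s_B$. We call such a $\Psi$ *normalized*.

## 3. The canonical partition

Fix an equitable partition. For a colour path $\alpha=c_0\cdots c_k$ put $M(\alpha)=\prod_iM(c_{i-1},c_i)$. Exactly $M(\alpha)$ paths of colour $\alpha$ end at each $w\in c_k$. Let $P_\alpha(v,w)$ be the proportion of them that start at $v\in c_0$. The matrices $P_\alpha$ are column-stochastic, and $P_{\alpha\beta}=P_\alpha P_\beta$ for concatenated colour paths. Put
$$T_\alpha=T_{c_0c_1}\cdots T_{c_{k-1}c_k}=M(\alpha)^{-1/2}\sum_{\mu\text{ of colour }\alpha}s_\mu .$$
For $f\in N_A$ and $|\alpha|=|\alpha'|$ we have
$$T_{\alpha}^*fT_{\alpha'}=\delta_{\alpha,\alpha'}\,(f|_{c_0})P_\alpha .\tag{3}$$

Mixing means that for some $m$ every $P_\alpha$ with $|\alpha|=m$ has a strictly positive row. In that case let $\varepsilon$ be the least positive entry of these matrices, and write $\operatorname{osc}f=\max_{v,v'}|f(v)-f(v')|$. If row $v$ of $P_\alpha$ is positive, each value of $fP_\alpha$ equals $\varepsilon f(v)$ plus $1-\varepsilon$ times a convex combination of values of $f$. It follows that, for all colour paths $\alpha$,
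$$\operatorname{osc}(fP_\alpha)\le(1-\varepsilon)^{\lfloor|\alpha|/m\rfloor}\operatorname{osc}f .\tag{4}$$

Closed colour paths always have positive length. One is *primitive* if it is not a proper power. A *peripheral eigenfunction* is a function $f$ on a colour $c$ with $fP_\beta=\zeta f$, where $|\zeta|=1$ and $\beta$ is a primitive closed colour path at $c$. We extend it by zero to an element of $N_A$. We view $P_\beta$ as the Markov chain moving from $w$ to $v$ with probability $P_\beta(v,w)$.

The next lemma is a version of Wolfowitz's theorem on products of stochastic matrices [W].

**Lemma 3.1.** *The following are equivalent.*

1. *The partition is mixing.*
2. *Every peripheral eigenfunction is constant on its colour.*
3. *For every closed colour path $\alpha$, every solution of $fP_\alpha=f$ is constant.*

*Proof.* The implication 1 ⇒ 2 follows from (4). For 2 ⇒ 3, write $\alpha=\beta^j$ with $\beta$ primitive. On the fixed space of $P_\alpha$ the operator $P_\beta$ has finite order, so that space is spanned by peripheral eigenfunctions.

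Assume 3. Given $\alpha=c_0\cdots c_m$, label each pair $i<j$ by $c_i$, $c_j$ and the zero pattern of $P_{c_i\cdots c_j}$. There are finitely many possible labels. By Ramsey's theorem, if $m$ exceeds a computable bound, there are $i<j<l$ whose three pairs have the same label. Then $c_i=c_j$, and $P=P_{c_i\cdots c_j}$ has the same zero pattern as all its positive powers.

Absorption probabilities satisfy $fP=f$, so $P$ has only one recurrent class. A vertex of that class is reached from every vertex, so its row in $P$ is positive. Having a positive row is preserved under multiplication on either side by column-stochastic matrices. Hence $P_\alpha$ has a positive row. ∎

Define increasing unital \*-subalgebras $N_A^{(j)}\subseteq N_A$, starting from $N_A^{(0)}=\mathbb C1$, as follows.

* If $N_A^{(j)}$ is not $L_A$-invariant, adjoin $L_A(N_A^{(j)})$.
* If it is $L_A$-invariant, adjoin all peripheral eigenfunctions of the corresponding equitable partition.

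**Lemma 3.2.** *This sequence stabilizes at the algebra of the coarsest mixing equitable partition.*

*Proof.* The sequence stabilizes, and its limit is equitable and mixing by Lemma 3.1. Let $N'$ be the algebra of any mixing equitable partition, with matrices $M'$ and $P'_\alpha$. Suppose $N_A^{(j)}\subseteq N'$. Then $L_A(N_A^{(j)})\subseteq N'$.

Suppose also that $N_A^{(j)}$ is invariant, with quotient $M$, and let $fP_\beta=\zeta f$ be a peripheral eigenfunction on $c$. Let $d\subseteq c$ be a colour of $N'$. On $d$ we have the convex combination
$$\zeta^if=fP_{\beta^i}=\sum_\alpha\frac{M'(\alpha)}{M(\beta^i)}\,fP'_\alpha ,$$
where $\alpha$ runs over the $N'$-colour paths that lie over $\beta^i$ and end at $d$. By (4), the oscillation of the right side tends to $0$ as $i\to\infty$. So $f$ is constant on $d$. Thus $N_A^{(j+1)}\subseteq N'$, and induction finishes the proof. ∎

The Ramsey bound makes mixing decidable, so $M_A$ is computable.

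## 4. The map $\tau_A$ determines the canonical partition

A $\tau$-isomorphism is not assumed to respect the gauge actions. The next lemma will force it to respect them on peripheral eigenfunctions.

**Lemma 4.1.** *Let $A$ be irreducible and not a permutation matrix, and fix an equitable partition. Let $\beta$ be a primitive closed colour path of length $k$ at $c$, let $T=T_\beta$, and let $|\zeta|=1$. Put*
$$\mathcal E=\{x\in\mathcal O_A:T^*xT=\zeta x\},\qquad \mathcal E_0=\mathcal E\cap N_A=\{f:fP_\beta=\zeta f\}.$$

1. *Let $x\in\mathcal E$ have gauge degree $n$. If $k\nmid n$, then $x=0$. If $n=kl$ with $l\ge0$, then $x=fT^l$ with $f\in\mathcal E_0$. If $n=-kl$, then $x=T^{*l}f$ with $f\in\mathcal E_0$.*
2. *Let $(\theta_r)_{r\in\mathbb R}$ be a pointwise norm-continuous family of automorphisms of $\mathcal O_A$ fixing $T$, with $\theta_0=\mathrm{id}$. Then every $\theta_r$ fixes $\mathcal E_0$ pointwise.*

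*Proof of 1.* By taking adjoints we may assume $n\ge0$. We have $x=p_cxp_c$, and $x$ is a limit of linear combinations of elements $s_\mu s_\nu^*$ with $|\mu|-|\nu|=n$.

Suppose $T^{*j}s_\mu s_\nu^*T^j\neq0$ with $jk\ge|\mu|+k$. Then there are paths $\mu\kappa$ and $\nu\kappa'$ of colour $\beta^j$ such that $\kappa$ is an initial segment of $\kappa'$. Since $|\kappa|\ge k$, the shifts of the periodic colour sequence $\beta^\infty$ by $|\mu|$ and by $|\nu|$ coincide. Primitivity gives $k\mid n$. So if $k\nmid n$, then $\|x\|=\|T^{*j}xT^j\|\to0$.

Now let $n=kl$. The element $y=xT^{*l}$ has degree $0$ and $x=yT^l$. Since $T^{*j}\mathcal F_{A,i}T^j\subseteq N_A$ for $jk\ge i$, the distance from $T^{*j}yT^j$ to $N_A$ tends to $0$. Hence the bounded sequence
$$y_J=\frac1J\sum_{j<J}\zeta^{-j}T^{*j}yT^j$$
has a limit point $f\in N_A$, and $T^*fT=\zeta f$. As $y_JT^l=x$ for all $J$, we get $x=fT^l$.

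*Proof of 2.* Represent $\mathcal O_A$ faithfully and unitally on a Hilbert space $\mathcal H$. Write $P=P_\beta$. We construct subspaces on which $T$ is the unilateral shift and which together detect all of $\mathcal E$.

*Step 1: a wandering vector for each recurrent class.* Let $R$ be a recurrent class of $P$. If $M(\beta)\ge2$, put $\hat R=R$. If $M(\beta)=1$, the chain is deterministic, and we let $\hat R$ be the set of vertices whose orbit enters $R$. In both cases, for $f\in\mathcal E_0$,
$$w\in\hat R,\ P(v,w)>0\quad\Longrightarrow\quad v\in\hat R,\ f(v)=\zeta f(w).\tag{5}$$
This is immediate in the deterministic case. In the other case, apply $\zeta f(w)=\sum_vf(v)P(v,w)$ at a vertex where $|f|$ is maximal on $R$, and propagate using irreducibility of $R$. In particular $|f|$ is constant on $\hat R$.

We claim there are $v_R\in\hat R$ and a unit vector $\eta_0\in p_{\hat R}\mathcal H$ such that
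$$T^*\eta_0=0,\qquad f\eta_0=f(v_R)\eta_0\quad(f\in\mathcal E_0).$$
If $M(\beta)\ge2$, take distinct paths $\mu,\nu$ of colour $\beta$ ending at some $w\in R$, and a unit vector $\omega\in p_w\mathcal H$. By (5), $\eta_0=2^{-1/2}(s_\mu-s_\nu)\omega$ and $v_R=o(\mu)$ work.

If $M(\beta)=1$, some path $\mu$ of length $k$ starts in $\hat R$ and does not have colour $\beta$. Otherwise every path of length $k$ from $\hat R$ would have colour $\beta$ and end in $\hat R$. Every path of length $jk$ from $\hat R$ would then have colour $\beta^j$ and be determined by its terminus. This is impossible, since the number of such paths is unbounded in $j$. Take $v_R=o(\mu)$ and $\eta_0=s_\mu\omega$ for a unit vector $\omega\in p_{t(\mu)}\mathcal H$.

*Step 2: detection.* The vectors $\eta_i=T^i\eta_0$ are orthonormal. Their closed span $\mathcal K_R$ reduces $T$, which acts on it as the unilateral shift $S$. By (5),
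$$f\eta_i=\zeta^if(v_R)\eta_i\qquad(f\in\mathcal E_0).$$
So $\mathcal K_R$ also reduces the normal operators $f\in\mathcal E_0$. The closed subspace $\mathcal E$ is gauge-invariant. By part 1 and Fejér's theorem, $\mathcal K_R$ therefore reduces every $x\in\mathcal E$.

If $x$ has Fourier components $f_lT^l$ and $T^{*l}f_{-l}$, then
$$\langle x\eta_0,\eta_l\rangle=\zeta^lf_l(v_R),\qquad\langle x\eta_l,\eta_0\rangle=\zeta^lf_{-l}(v_R).$$
Suppose $x$ vanishes on every $\mathcal K_R$. Then each $f_l$, $l\in\mathbb Z$, vanishes on every recurrent class, so $f_l=\zeta^{-j}f_lP^j\to0$. Hence $x=0$.

*Step 3: rigidity.* Let $f\in\mathcal E_0$. Then $\theta_r(f)\in\mathcal E$. Fix $R$, and put $x_r=\theta_r(f)|_{\mathcal K_R}$ and $a=f(v_R)$. The $x_r$ are normal, depend continuously on $r$, and have spectrum in the finite set $\operatorname{sp}(f)$. So their spectrum is independent of $r$. It lies on the circle of radius $|a|$, as it does for $r=0$.

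If $a=0$, then $x_r=0$. Otherwise $U_r=x_r/a$ is unitary and $S^*U_rS=\zeta U_r$. Since the right side is an isometry, $U_rS$ has range in $S\mathcal K_R$, and so $U_rS=\zeta SU_r$. Thus $U_r$ maps $S\mathcal K_R$ onto itself, and $U_r\eta_0=b_r\eta_0$ for a scalar $b_r$. The function $r\mapsto ab_r$ is continuous with values in $\operatorname{sp}(f)$, so $b_r=b_0=1$. Hence $U_r\eta_i=\zeta^i\eta_i$ for all $i$.

In both cases $x_r=x_0$. Step 2 gives $\theta_r(f)=f$. ∎

**Proposition 4.2.** *Let $A$ and $B$ be irreducible non-permutation matrices and $\Psi:\mathcal O_A\to\mathcal O_B$ a normalized $\tau$-isomorphism. Then $\Psi$ maps the projections $p_c$ of the canonical partition of $A$ onto those of $B$. Under this matching, $M_A=M_B$ and $\Psi\iota_A=\iota_B$.*

*Proof.* We show by induction that $\Psi(N_A^{(j)})=N_B^{(j)}$. Suppose this holds for $j$. Since $\Psi L_A=L_B\Psi$, one of these algebras is invariant exactly when the other is. If neither is, the inductive step is clear.

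If both are invariant, $\Psi$ matches their colours, their quotient matrices, and the elements $T_\alpha$. Therefore
$$\theta_r=\gamma^A_{\exp(-ir)}\circ\Psi^{-1}\circ\gamma^B_{\exp(ir)}\circ\Psi$$
fixes every $T_\beta$. Let $f$ be a peripheral eigenfunction for $A$, with $T_\beta^*fT_\beta=\zeta f$. By Lemma 4.1(2), $\theta_r(f)=f$ for all $r$. So $\Psi(f)$ is gauge-invariant. It satisfies the same eigenvalue equation in $\mathcal O_B$, so it is a peripheral eigenfunction for $B$ by Lemma 4.1(1).

The same argument applies to $\Psi^{-1}$, which completes the induction. Now use Lemma 3.2. ∎

## 5. Restriction to $\mathcal T_M$ is an open map

Fix a mixing equitable partition for $A$ with quotient $M$, and a unital C\*-algebra $D$. All homomorphisms are unital \*-homomorphisms. For homomorphisms $\mathcal O_A\to D$ put
$$\operatorname{dist}(\varphi,\varphi')=\max_e\|\varphi(s_e)-\varphi'(s_e)\|.$$
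For homomorphisms $\mathcal T_M\to D$ use the generators $u_{cd}$ in the same way. These complete metrics induce the point-norm topologies. Implied constants below depend only on $A$ and the partition.

**Lemma 5.1.** *If $\rho,\rho':\mathcal T_M\to D$ are at sufficiently small distance $\delta$, there are self-adjoint $a,b\in D$ of norm $O(\delta)$, with $a$ commuting with all $\rho(q_c)$, such that*
$$\rho'(u_{cd})=\mathrm e^{ib}\mathrm e^{ia}\rho(u_{cd})\mathrm e^{-ib}.$$
*The same holds for homomorphisms on $\mathcal O_A$, with $s_e,p_v$ in place of $u_{cd},q_c$. In particular, sufficiently close homomorphisms on $\mathcal O_A$ are homotopic.*

*Proof.* The element $\sum_c\rho'(q_c)\rho(q_c)$ is within $O(\delta)$ of $1$ and intertwines $\rho(q_c)$ with $\rho'(q_c)$. Write its unitary part as $\mathrm e^{ib}$. After conjugating $\rho'$ by $\mathrm e^{-ib}$, we may assume $\rho'(q_c)=\rho(q_c)$.

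Let $Q=\sum\rho(u_{cd}u_{cd}^*)$, define $Q'$ likewise, and put
$$x=\sum\rho'(u_{cd})\rho(u_{cd})^*+(1-Q')(1-Q).$$
Then $x$ is within $O(\delta)$ of $1$ and commutes with each $\rho(q_c)$. Moreover $x^*xQ=Q$ and $x\rho(u_{cd})=\rho'(u_{cd})$. So its unitary part $\mathrm e^{ia}$ works.

The proof for $\mathcal O_A$ is identical. Scaling $a$ and $b$ to $0$ gives the homotopy. ∎

In the next lemma, fix a homomorphism $\mathcal O_A\to D$ and omit it from the notation. Let $D_0$ be the real space of self-adjoint elements of $D$ commuting with every $p_c$. The formula
$$\Lambda(a)=\sum T_{cd}\,a\,T_{cd}^*$$
defines a contraction of $D_0$, and $\Lambda(a)T_{cd}=T_{cd}\,a$ for $a\in D_0$.

**Lemma 5.2.** *Every $a\in D_0$ can be written as $a=h-\Lambda(h)+g$, where $h,g\in D_0$ have norm $O(\|a\|)$ and $g$ commutes with every vertex projection $p_v$.*

*Proof.* Let $m$ be as in the definition of mixing. By (3), for each colour path $\alpha=c_0\cdots c_m$ there is a vertex $v_\alpha$ such that $b_\alpha=T_\alpha^*p_{v_\alpha}T_\alpha$ is invertible in $N_Ap_{c_m}$. Put
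$$W_\alpha=p_{v_\alpha}T_\alpha b_\alpha^{-1},\qquad g_0=\sum_{|\alpha|=m}W_\alpha aW_\alpha^*,\qquad K=\sum_{|\alpha|=m}\|W_\alpha\|_{\mathcal O_A}^2 .$$
Each summand of $g_0$ lies in a corner $p_vDp_v$. So $g_0$ is self-adjoint and commutes with every $p_v$, and $\|g_0\|\le K\|a\|$.

By (3), $T_{\alpha'}^*W_\alpha=\delta_{\alpha,\alpha'}p_{c_m}$. Hence, for the projection $Q=\sum_{|\alpha|=m}T_\alpha T_\alpha^*$,
$$Qg_0Q=\sum_{|\alpha|=m} T_\alpha aT_\alpha^*=\Lambda^m(a).$$
Put $\varepsilon=(1+3K^2)^{-1}$ and $a'=\Lambda^m(a)-\varepsilon g_0\in D_0$. With respect to $Q$ and $1-Q$, the upper left corner of $a'$ is $(1-\varepsilon)\Lambda^m(a)$. The other three corners have norm at most $\varepsilon K\|a\|$. Therefore
$$\|a'\|^2\le\big((1-\varepsilon)^2+3\varepsilon^2K^2\big)\|a\|^2=(1-\varepsilon)\|a\|^2 .$$
We also have
$$a=(\mathrm{id}-\Lambda)\Big(\sum_{j<m}\Lambda^j(a)\Big)+\varepsilon g_0+a' .$$
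Repeat with $a'$ in place of $a$, and sum the resulting geometrically convergent series. ∎

**Proposition 5.3.** *There are $\delta_0,C>0$ with the following property. If $\varphi:\mathcal O_A\to D$ and $\rho:\mathcal T_M\to D$ satisfy $\delta:=\operatorname{dist}(\varphi\iota_A,\rho)\le\delta_0$, then there is $\varphi':\mathcal O_A\to D$ with $\varphi'\iota_A=\rho$ and $\operatorname{dist}(\varphi,\varphi')\le C\delta$.*

*Proof.* We use Newton iteration. Omitting $\varphi$ from the notation, Lemma 5.1 gives
$$\rho(u_{cd})=\mathrm e^{ib}\mathrm e^{ia}T_{cd}\,\mathrm e^{-ib},$$
with $a\in D_0$ and $\|a\|,\|b\|=O(\delta)$. Write $a=h-\Lambda(h)+g$ as in Lemma 5.2, and put $U=\mathrm e^{ib}\mathrm e^{ih}$. Since $g$ commutes with every $p_v$, the formulas
$$\varphi_1(p_v)=Up_vU^*,\qquad\varphi_1(s_e)=U\mathrm e^{ig}s_eU^*$$
define a homomorphism at distance $O(\delta)$ from $\varphi$. Each $T_{cd}$ is a linear combination of the $s_e$, and
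$$\mathrm e^{ih}\mathrm e^{ig}T_{cd}\,\mathrm e^{-ih}=T_{cd}+i\big(h+g-\Lambda(h)\big)T_{cd}+O(\delta^2)=\mathrm e^{ia}T_{cd}+O(\delta^2).$$
So $\operatorname{dist}(\varphi_1\iota_A,\rho)=O(\delta^2)$, which is at most $\delta/2$ if $\delta_0$ is small.

The constants do not depend on $\varphi$. Iterating gives a Cauchy sequence $(\varphi_j)$, and its limit is the required $\varphi'$. ∎

## 6. Proof of Theorem B

The argument below is a Baire category form of Elliott's intertwining. The partitions need not be the canonical ones.

**Proposition 6.1.** *Let $A$ and $B$ be irreducible non-permutation matrices with mixing equitable partitions having the same quotient $M$. Suppose $\xi\in KK(\mathcal O_A,\mathcal O_B)$ is invertible and $\xi\circ[\iota_A]=[\iota_B]$. Then there is a $\tau$-isomorphism $\Psi$ with $\Psi\iota_A=\iota_B$.*

*Proof.* Consider the spaces of unital homomorphisms
$$\mathcal X_A=\{\varphi:\mathcal O_A\to\mathcal O_B:[\varphi]=\xi\},\qquad \mathcal X_B=\{\psi:\mathcal O_B\to\mathcal O_B:[\psi]=[\mathrm{id}]\}.$$
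By Lemma 5.1, homomorphisms closer than a fixed positive distance have the same $KK$-class. So these are complete metric spaces.

Since $\iota_A$ and $\iota_B$ are unital, $\xi$ preserves $[1]$. By (F2), each of $\mathcal X_A,\mathcal X_B$ contains an isomorphism whose unitary conjugates are dense. Let $(y_i)$ be dense in $\mathcal O_B$. By simplicity, the isomorphisms in $\mathcal X_A$ form the set
$$\bigcap_{i,j}\{\varphi:\|y_i-\varphi(x)\|<1/j\text{ for some }x\in\mathcal O_A\}.$$
So they form a dense $G_\delta$. The same holds in $\mathcal X_B$.

Now consider the complete metric space
$$\mathcal Z=\{(\varphi,\psi)\in\mathcal X_A\times\mathcal X_B:\varphi\iota_A=\psi\iota_B\}.$$

*It is non-empty.* For $\varphi\in\mathcal X_A$, the embeddings $\varphi\iota_A$ and $\iota_B$ have the same class. By (F2), after conjugating $\varphi$ by a unitary they are as close as we wish. Proposition 5.3 then gives $\varphi'\in\mathcal X_A$ with $(\varphi',\mathrm{id})\in\mathcal Z$.

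*Both coordinate projections are open.* Let $(\varphi,\psi)\in\mathcal Z$ and let $\varphi'$ be close to $\varphi$. Then $\varphi'\iota_A$ is close to $\psi\iota_B$. Proposition 5.3 for $B$ gives $\psi'$ close to $\psi$ with $(\varphi',\psi')\in\mathcal Z$. The other projection is treated in the same way.

The preimage of a dense $G_\delta$ under a continuous open map is a dense $G_\delta$. By Baire's theorem, some $(\varphi,\psi)\in\mathcal Z$ consists of two isomorphisms. Put $\Psi=\psi^{-1}\varphi$. Then $\Psi\iota_A=\iota_B$, so $\Psi(s_A)=s_B$ by (1). ∎

*Proof of Theorem B.* Necessity follows from Lemma 2.1 and Proposition 4.2, with $\xi=[\Psi]$. Sufficiency is Proposition 6.1.

For statement 1, suppose $\det(I-A)\ne0$ and an isomorphism of $K_0$-groups as stated is given. Both groups are finite, so both $K_1$-groups vanish. By the UCT the isomorphism lifts to an invertible $\xi$. Since $K_1(\mathcal T_M)$ is free and $K_1(\mathcal O_B)=0$, the UCT also gives
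$$KK(\mathcal T_M,\mathcal O_B)=\operatorname{Hom}(K_0(\mathcal T_M),K_0(\mathcal O_B)).$$
The classes $\xi\circ[\iota_A]$ and $[\iota_B]$ agree on the generators $[q_c]$, so they are equal.

For statement 2, the partition with one colour is equitable and mixing. So $M_A=M_B=(n)$, and $\mathcal T_{(n)}$ is the Toeplitz algebra. The unital inclusion $\mathbb C\to\mathcal T_{(n)}$ is a $KK$-equivalence. Hence the class of any isomorphism $\mathcal O_A\to\mathcal O_B$ can serve as $\xi$. ∎

## 7. Proof of Theorem A

By (F1), any $B$ with $\mathcal O_B\cong\mathcal O_A$ is irreducible and not a permutation matrix. The implication (b) ⇒ (c) is the theorem of [BC1].

### 7.1. The implication (a) ⇒ (b)

Suppose $M=M_A$ is a $\{0,1\}$-matrix. Then $E$ has no parallel edges, and each column of each $P_\alpha$ has exactly one non-zero entry. Mixing therefore says that the colours of a path of length $m$ determine its origin. So the map $\chi_A$ sending an infinite path to its colour sequence is injective. By compactness it maps onto the space of infinite colour paths, so it is a conjugacy.

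Distinct paths of colour $\alpha$ have distinct termini. Hence
$$T_\alpha T_\alpha^*=\sum_{\mu\text{ of colour }\alpha}s_\mu s_\mu^* .$$
This is the indicator function of the preimage under $\chi_A$ of the cylinder of $\alpha$. These projections therefore generate $\mathcal D_A$.

Let $\Psi:\mathcal O_A\to\mathcal O_B$ be a $\tau$-isomorphism. We may normalize it, since gauge automorphisms commute with each other and fix the diagonal. By Proposition 4.2, $M_B=M$ and $\Psi(T_\alpha)=T_\alpha$. Thus $\Psi(f)=f\circ h^{-1}$ on $\mathcal D_A$, where $h=\chi_B^{-1}\chi_A$ is a conjugacy. Finally $s_e=p_{o(e)}s_Ap_{t(e)}$, so $\Psi(s_e)$ has degree $1$ and $\Psi$ is gauge-equivariant.

### 7.2. Non-conjugate partners when (a) fails

Suppose $M=M_A$ has an entry at least $2$. For arbitrarily large $n$ we construct a $\{0,1\}$-matrix $B$ such that $\mathcal O_B$ is $\tau$-isomorphic to $\mathcal O_A$ and
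$$\det(I-zB)=(1-2z^n)\det(I-zA).\tag{6}$$
The polynomial $\det(I-zB)$ is determined by the numbers of periodic points of $X_B$. So this gives infinitely many conjugacy classes, and proves (c) ⇒ (a).

**Step 1: preparing the graph.** Call an edge from colour $c$ to colour $d$ *thick* if $M(c,d)\ge2$. We may replace $E$ by $E^{[k]}$. By (2) and Proposition 4.2, the vertex $\mu$ then has the colour of $o(\mu)$, and the edge $e\mu$ is thick exactly when $e$ is.

We arrange that $E$ has no parallel edges and has a strongly connected subgraph $G$ such that:

* $G$ is not a cycle and contains a thick edge;
* two distinct edges $e_1,e_2$ outside $G$ have their origins in $G$.

To do so, choose distinct closed paths $a,b$ of equal length at one vertex, with $a$ containing a thick edge. In $E^{[j|a|]}$, the words $a^{j+1}$ and $a^jba^j$ describe closed paths at the vertex $a^j$. Their union $G$ is strongly connected, is not a cycle, and contains a thick edge. It has at most $(j+2)|a|$ edges, while $E^{[j|a|]}$ has at least $2^j$. So for large $j$ it is a proper subgraph, and some edge $e$ outside $G$ starts in $G$.

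Now pass to a higher block graph again, replacing $G$ by its own higher block graph. For a large block length there are at least two edges of the form $\mu e$ with $\mu$ a path in $G$. This gives $e_1$ and $e_2$.

We keep the names $E$ and $A$. Choose distinct closed paths $\ell_0,\ell_1$ in $G$ at a vertex $v_0$, of the same length $n$, each traversing every edge of $G$ at least twice. The length $n$ can be taken arbitrarily large.

**Step 2: the new graph.** Let $H$ be the set of words that are proper suffixes of $\ell_0$ or $\ell_1$, including the empty word $\ast$. The new graph $F$ has vertex set $F^0=E^0\sqcup H$. Define $\pi:F^0\to E^0$ as the identity on $E^0$, with $\pi(\ast)=v_0$ and $\pi(x)=o(x)$ for the other $x\in H$.

For each $x\in F^0$ and each edge $e$ of $E$ ending at $\pi(x)$, the graph $F$ has one edge $(e,x)$. It ends at $x$ and starts at
$$e\cdot x=\begin{cases}ex&\text{if }x\in H\text{ and }ex\in H,\\ \ast&\text{if }x\in H\text{ and }ex\in\{\ell_0,\ell_1\},\\ x_1&\text{if }e=e_1,\\ o(e)&\text{otherwise.}\end{cases}$$
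Here $x_1\in H$ is a fixed vertex with $\pi(x_1)=o(e_1)$. The cases are exclusive, since $e_1\notin G$.

In every case $\pi(e\cdot x)=o(e)$. So each path $\mu$ of $E$ ending at $\pi(x)$ has a unique lift ending at $x$. Write $\mu\cdot x$ for the origin of this lift. The graph $F$ has no parallel edges. Let $B$ be its adjacency matrix.

Call the edges of the first two kinds *inner*. They form a strongly connected graph on $H$, with adjacency matrix $C$. Every closed inner path passes through $\ast$, and there are exactly two first-return paths at $\ast$, both of length $n$. Hence
$$\det(I-zC)=1-2z^n .$$
For $x\in H$ the definition gives
$$e\cdot\pi(x)=\begin{cases}\pi(e\cdot x)&\text{if }(e,x)\text{ is inner},\\ e\cdot x&\text{otherwise.}\end{cases}\tag{7}$$

**Step 3: $B$ is irreducible.** The vertex $x_1$ leads to every vertex $x$: lift a path that starts with $e_1$ and ends at $\pi(x)$. Every vertex of $H$ leads to $x_1$. It remains to show that every $v\in E^0$ leads to $H$.

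There is a path in $E$ from $v$ to $G$ that avoids $e_1$ and whose last edge is outside $G$. If $v\notin G$, take a shortest path to $G$. If $v\in G$, go inside $G$ to $o(e_2)$, follow $e_2$, and then take a shortest, possibly empty, path to $G$. Lift this path so that it ends in $H$. Its last edge is not inner and it avoids $e_1$, so all earlier vertices of the lift lie in $E^0$. Thus the lift starts at $v$.

So $B$ is irreducible. It is not a permutation matrix, since two inner edges start at $\ast$.

**Step 4: $K$-theory.** For a function $f$ on $F^0$ define $\Delta f$ on $H$ by $\Delta f(x)=f(x)-f(\pi(x))$. We get an exact sequence
$$0\to\mathbb Z^{E^0}\xrightarrow{f\mapsto f\circ\pi}\mathbb Z^{F^0}\xrightarrow{\ \Delta\ }\mathbb Z^H\to0 .$$
Since $(fB)(x)=\sum_ef(e\cdot x)$, equation (7) shows that this sequence intertwines right multiplication by $A$, $B$ and $C$. This proves (6). Moreover $\det(I-C)=-1$. By the snake lemma, $f\mapsto f\circ\pi$ induces isomorphisms from the kernel and cokernel of $1-L_A$ to those of $1-L_B$.

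The formulas
$$\Phi(p_v)=\sum_{\pi(x)=v}p_x,\qquad\Phi(s_e)=\sum_{\pi(x)=t(e)}s_{(e,x)}$$
define a unital gauge-equivariant homomorphism $\Phi:\mathcal O_A\to\mathcal O_B$. It maps $\mathcal F_{A,k}$ into $\mathcal F_{B,k}$ and induces $f\mapsto f\circ\pi$ on their $K_0$-groups. The Pimsner–Voiculescu sequence giving the $K$-groups in (F1) is natural for gauge-equivariant homomorphisms. So $\Phi$ is an isomorphism on $K$-theory, and by the UCT $[\Phi]$ is invertible.

Give each $x\in F^0$ the colour of $\pi(x)$. By unique lifting, this partition is equitable with quotient $M$, and $\Phi\iota_A=\iota_B$.

**Step 5: this partition is mixing.** We check condition 3 of Lemma 3.1. Let $\alpha$ be a closed colour path at $c$, and suppose $fP_\alpha=f$ in $F$. Replacing $\alpha$ by a power, assume $|\alpha|\ge2n$. For $x\in H$ of colour $c$, equation (7) gives
$$\Delta f(x)=\frac1{M(\alpha)}\sum_\mu\Delta f(\mu\cdot x).\tag{8}$$
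The sum is over the paths $\mu$ of colour $\alpha$ ending at $\pi(x)$ whose lift ending at $x$ consists of inner edges.

This sum has fewer than $M(\alpha)$ terms. Indeed, an inner path of length at least $2n$ contains a first-return path at $\ast$, lying over some $\ell_i$. Since $\ell_i$ traverses a thick edge twice, at least four paths with the colours of $\ell_i$ end at $\ast$. At most two of them are inner. Substitute a non-inner one, and extend it backwards with the colours prescribed by $\alpha$. This gives a non-inner path of colour $\alpha$ ending at $x$.

Applying (8) where $|\Delta f|$ is maximal gives $\Delta f=0$. So $f=f'\circ\pi$, where $f'P_\alpha=f'$ in $E$. The canonical partition of $E$ is mixing, so $f'$ is constant, and hence so is $f$.

Proposition 6.1, with $\xi=[\Phi]$, now gives a $\tau$-isomorphism $\mathcal O_A\to\mathcal O_B$.

### 7.3. Almost all matrices satisfy (a)

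Choose the entries of an $n\times n$ matrix $A$ independently and uniformly from $\{0,1\}$. With probability tending to $1$, the matrix $A^2$ is strictly positive. It suffices to show that, with probability tending to $1$, only the partition into singletons is equitable, for then $M_A=A$.

There are at most $\binom nr r^{n-r}$ partitions with $r$ colours. Fix one, and condition on one column from each colour. If the partition is equitable, each of the other $n-r$ columns has a prescribed sum over each colour. A sum of $k$ fair bits takes a given value with probability at most $\min(1/2,k^{-1/2})$, and some colour has at least $n/r$ elements. So the probability that an equitable partition with fewer than $n$ colours exists is at most
$$\sum_{r=1}^{n-1}\binom nr\big(2r^{3/2}2^{-r}n^{-1/2}\big)^{n-r}.$$
For large $n$, the terms with $r\le n/2$ contribute at most $2^n(2n^{-1/2})^{n/2}$. Using $\binom nr\le n^{n-r}$, the others contribute at most $\sum_{j\ge1}(2n^22^{-n/2})^j$. Both bounds tend to $0$. This completes the proof of Theorem A. ∎

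## 8. Arbitrary matrices, and an example

*Proof of Theorem C.* A conjugacy gives a diagonal-preserving $\tau$-isomorphism, which has the stated property.

For the converse, given a unital \*-subalgebra $N\subseteq\mathcal O_A$, put $\partial N=C^*(L_A(N))$. This algebra contains $1$ because $L_A(1)$ is invertible. The operation $\partial$ preserves inclusions. We have $\partial\mathcal F_{A,k}\subseteq\mathcal F_{A,k-1}$ for $k\ge1$, and $\mathcal F_{A,0}=N_A$.

Let $N\subseteq N_A$ be $L_A$-invariant, with quotient matrix $M$. Then $\partial N\subseteq N$ is generated by the rows of $M$, so it is obtained by merging the colours with equal columns. It is again invariant, and its quotient matrix is obtained by adding the corresponding rows. Hence the algebras $\partial^jN_A$ decrease and stabilize at an algebra $N_A^\infty=\partial N_A^\infty$ whose quotient matrix is the total amalgamation of $A$.

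Let $\Psi$ be as in the statement and put $N=\Psi(N_A^\infty)$. By Lemma 2.1, $\partial N=N$. By hypothesis, $N\subseteq\mathcal F_{B,k}$ for some $k$. So for all $j$,
$$N=\partial^{k+j}N\subseteq\partial^jN_B ,$$
and thus $N\subseteq N_B^\infty$. By symmetry $\Psi(N_A^\infty)=N_B^\infty$. Since $\Psi L_A=L_B\Psi$, the total amalgamations agree up to reordering vertices. The shifts are conjugate by (F4). ∎

The following example uses no classification theory. Its use of anticommuting matrices was suggested by Huang's signed hypercube [H].

**Example 8.1.** *There is a matrix $A$ and a gauge-equivariant $\tau$-isomorphism $\mathcal O_4\to\mathcal O_A$, although $X_A$ is not conjugate to the full $4$-shift.*

Let the vertices be the pairs $x=(x_1,x_2)\in\{\pm1\}^2$. For $l\in\{1,2\}$, draw an edge $(y,l,x)$ from $y$ to $x$ whenever $y_1y_2=x_l$. In the order $++,--,+-,-+$, the adjacency matrix and its total amalgamation are
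$$A=\begin{pmatrix}2&0&1&1\\2&0&1&1\\0&2&1&1\\0&2&1&1\end{pmatrix},\qquad\begin{pmatrix}2&0&1\\2&0&1\\0&4&2\end{pmatrix}.$$
By (F4), $X_A$ is not conjugate to the full $4$-shift.

Define column vectors in $\mathbb C^2$ by
$$\omega_{++}=\binom10,\quad\omega_{--}=\binom01,\quad\omega_{+-}=\frac12\binom{1+i}{1-i},\quad\omega_{-+}=\frac12\binom{1-i}{1+i}.$$
For $e=(y,l,x)$ let $\eta_e=\delta_l\otimes\omega_y\in\mathbb C^4$, where $\delta_1,\delta_2$ is the standard basis of $\mathbb C^2$. For each $x$, the vectors $\eta_e$ with $t(e)=x$ form an orthonormal basis. The coordinates of each $\eta_e$ sum to $1$. Hence the elements
$$R_k=\sum_e\overline{\eta_e(k)}\,s_e\qquad(k=1,\dots,4)$$
are Cuntz isometries of degree $1$ with $\sum_kR_k=s_A$. It remains to show that $\mathcal C=C^*(R_1,\dots,R_4)$ is all of $\mathcal O_A$.

The isomorphism $\Theta:\mathcal O_A\to M_4(\mathcal O_A)$, $a\mapsto(R_k^*aR_{k'})_{k,k'}$, maps $\mathcal C$ onto $M_4(\mathcal C)$. For $f\in N_A$ it satisfies
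$$\Theta(f)=\sum_ef(o(e))\,\eta_e\eta_e^*\otimes p_{t(e)} .$$
Let $f_1,f_2\in N_A$ be the coordinate functions, and put
$$Z=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad Y=\begin{pmatrix}0&i\\-i&0\end{pmatrix}.$$
The sum of $y_j\omega_y\omega_y^*$ over $y_1y_2=1$ is $Z$. Over $y_1y_2=-1$ it is $\pm Y$, with the upper sign for $j=1$ and the lower sign for $j=2$. Therefore
$$\Theta(f_j)=\sum_{l=1}^2\delta_l\delta_l^*\otimes\Big(\frac{Z\pm Y}2\otimes1+\frac{Z\mp Y}2\otimes f_l\Big).$$
Since $Z$ and $Y$ are anticommuting self-adjoint unitaries, $\|(Z\mp Y)/2\|=2^{-1/2}$. So the number $\kappa=\max_j\inf_{a\in\mathcal C}\|f_j-a\|$ satisfies $\kappa\le2^{-1/2}\kappa$, and $\kappa=0$.

The functions $f_1,f_2$ generate $N_A$, so $N_A\subseteq\mathcal C$. Finally $s_e=\sum_k\eta_e(k)R_kp_{t(e)}\in\mathcal C$. ∎

This isomorphism sends the only vertex projection of $\mathcal O_4$ to $1$. So the hypothesis of Theorem C is needed for both $\Psi$ and $\Psi^{-1}$.
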